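\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Ps}{\mathcal{P}_{*}}
\newcommand{\ab}{a_{\mathrm{b}}}
\newcommand{\rhob}{\rho_{\mathrm{b}}}
\newcommand{\OK}{\Omega_{\mathcal{K}}}
\newcommand{\Sc}{\mathrm{S}}
\newcommand{\Te}{\mathrm{T}}
\newcommand{\fk}{f_{\mathrm{k}}}
\newcommand{\fw}{f_{\mathrm{w}}}

\title{Sharp limits on the observational signatures\\ of a curvature bounce}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A closed universe containing a scalar field can bounce before it inflates. Lilley, Lorenz and Clesse showed that an excited state of the perturbations then produces oscillations in the primordial spectra, with a free amplitude and a frequency that had to be found numerically. We extend this result to general potentials, asymmetric bounces and general homogeneous and isotropic quantum states. We work at leading order in the short-wavelength expansion, but to all orders in the energy of the perturbations. We find that the bounce restricts the scalar and tensor spectra by a single explicit inequality. Conversely, every short-wavelength modulation that obeys it is produced by some bounce. Amplitude and frequency are not independent: the conformal duration of the bounce is at least $\pi\,{}_2F_1(\frac14,\frac34;1;X)$, where $X<1$ measures the excitation energy, and this bound is optimal. For a locally flat potential we obtain the duration in closed form. An observed oscillation of pre-bounce origin would then give a lower bound on $|\OK|$ that involves the energy scale of inflation, but neither the shape of the potential nor the reheating history.
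\end{abstract}

\section{Introduction}

Inflation accounts for the observed primordial fluctuations provided they start in the adiabatic vacuum. It does not explain what preceded the accelerated expansion. If the spatial sections are spheres, General Relativity offers a simple possibility: spatial curvature turns a contraction into an expansion, without violating the null energy condition and far below the Planck density \cite{Starobinsky78,MartinPeter,FLP}. The price is that the perturbations have a history, so that their state at the onset of inflation is unknown.

Lilley, Lorenz and Clesse \cite{LLC} worked out the consequences for a symmetric bounce on a hilltop potential. For a scale-independent Bogoliubov transform of the vacuum, they found a modulation of the spectra that is sinusoidal in the wavenumber. Its amplitude is set by a free parameter $\varsigma$. Its frequency is $2\Delta\eta$, where $\Delta\eta$ is the conformal duration of deflation, bounce and inflation, which they computed numerically. They proposed using this frequency to infer the curvature parameter $\OK$ within their model. Other studies of curvature bounces include an analytic treatment of a massive field \cite{Deruelle}, numerical spectra for asymmetric bounces \cite{Renevey} and for a geodesically complete model \cite{Easson}, and a piecewise analytic approximation \cite{Huang}. In all these calculations the perturbations propagate on a fixed background, and the last three assume vacuum initial data.

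Excited perturbations carry energy. In inflation this is commonly used to limit their amplitude, by asking that the energy be small at some initial time \cite{Tanaka,Greene,Holman,Flauger,Aravind,Bahrami,Khan}. Such estimates depend on the time chosen and on a tolerance. Moreover, they only tell us when backreaction can be neglected, and a state with large backreaction at early times need not be inconsistent. It is also known that matter lengthens the conformal diagram of de Sitter space \cite{GaoWald,Leblond}, and that too much of it replaces the bounce by a singularity \cite{Harrison,GiddingsMarolf,Page}.

In this paper we keep the backreaction and determine which spectra a curvature bounce can produce. Let $R^{\Sc}_n$ and $R^{\Te}_n$ be the ratios of the scalar and tensor spectra to their vacuum values in the $n$th harmonic of the three-sphere. Let $\Ps$ be the vacuum tensor amplitude at any observed scale. In the short-wavelength limit, our main result is
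\be
\sum_n\left[n^3\,\frac{(R^{\Sc}_n-1)^2}{4R^{\Sc}_n}+2n(n^2-4)\,\frac{(R^{\Te}_n-1)^2}{4R^{\Te}_n}\right]\le\frac{3X}{\Ps},
\label{eq:intro1}
\ee
where the dimensionless excitation energy $X$ satisfies
\be
X<1,\qquad \Delta\eta\ge\pi\,{}_2F_1\!\left(\tfrac14,\tfrac34;1;X\right).
\label{eq:intro2}
\ee
The last inequality holds up to an exponentially small term given below. None of the three can be improved. They require no symmetry of the bounce, no slow roll near it, and no purity or Gaussianity of the state. Our tools are standard: high-frequency averaging \cite{Isaacson,Choquet,Burnett}, the uncertainty relation, and the integration of the Friedmann equation by elliptic functions \cite{Coquereaux}. The characterization of the attainable spectra, the relation between their amplitude and frequency, and the resulting bounds on $\OK$ are, to our knowledge, new.

Section \ref{sec:bg} sets out the background equations and our assumptions. In Secs.~\ref{sec:scalar} and \ref{sec:tensor} we carry the perturbations through a general bounce and find the least energy needed to produce a given spectrum. In Sec.~\ref{sec:time} we compute $\Delta\eta$, derive Eqs.~(\ref{eq:intro1}) and (\ref{eq:intro2}), and show that they are optimal. Section \ref{sec:obs} turns to observations. Appendix \ref{app} checks the averaging against a calculation near de Sitter space that is valid at all wavelengths.

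\section{Background cosmology}
\label{sec:bg}

\subsection{Preliminaries}

The background metric is $\dd s^2=a^2(\eta)(-\dd\eta^2+\dd\Omega_3^2)$, where the unit three-sphere has volume $2\pi^2$. We write $\kappa=8\pi G$ and $\HH=a'/a$. The inflaton $\varphi$ is canonical and has a smooth potential $V$, so that
\be
\varphi''+2\HH\varphi'+a^2V_{,\varphi}=0,\qquad \rho_\varphi=\frac{\varphi'^2}{2a^2}+V .
\label{eq:KG}
\ee
It follows that
\be
\frac{\dd\rho_\varphi}{\dd\ln a}=-6(\rho_\varphi-V)\le0 .
\label{eq:mono}
\ee

By a bounce we mean that $a$ decreases on an interval $\eta_-<\eta<0$ and increases on $0<\eta<\eta_+$. We take $\eta_-$ at the beginning of deflation and $\eta_+$ at the end of inflation, and set $\Delta\eta=\eta_+-\eta_-$. The values of $a$ and $\rho_\varphi$ at $\eta=0$ are $\ab$ and $\rhob$. By Eq.~(\ref{eq:mono}), $V\le\rho_\varphi\le\rhob$ throughout the interval.

\subsection{A bounce containing short waves}
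\label{sub:avg}

We label harmonics by an integer $n\ge3$, which exceeds the label of Ref.~\cite{LLC} by one. For each $n$ there are $n^2$ real scalar harmonics, with Laplacian eigenvalue $-(n^2-1)$, and $2(n^2-4)$ real tensor harmonics.

A wave of dimensionless amplitude $1/n$ is a small perturbation, yet its gradient energy is comparable to the background energy at the bounce. The high-frequency approximation \cite{Isaacson,Choquet,Burnett} describes this regime. At leading order in $1/n$, the waves obey linear geometrical optics on a background that is sourced by their averaged quadratic stress tensor. The corresponding treatment of quantized modes on the three-sphere goes back to Ref.~\cite{HH}. We adopt this approximation, which does not involve an expansion in the ratio of wave energy to background energy.

We assume that the state is statistically homogeneous and isotropic. We also assume that its excitation energy is shared by many modes with $n\gg1$, so that fluctuations of this energy can be ignored. Vacuum polarization, of relative order $\kappa/\ab^2$, is neglected. The waves then act as radiation, and
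\be
\HH^2+1=\frac{\kappa a^2}{3}\left(\rho_\varphi+\frac{E}{2\pi^2a^4}\right),
\label{eq:F}
\ee
with a constant $E\ge0$ that we compute in Sec.~\ref{sub:energy}. Equation (\ref{eq:KG}) is unchanged at this order, because $\kappa\langle\delta\varphi^2\rangle=\mathcal O(n^{-2})$. The fluid description fails when $|\HH|\sim n$, but by then the waves make up only a fraction $\mathcal O(n^{-4})$ of the density.

\subsection{Scales and variables}

For any time $\eta_*$ during inflation, we define
\be
\Ps=\frac{2\kappa^2\rho_\varphi(\eta_*)}{3\pi^2},\qquad X=\frac{\Ps E}{3}.
\label{eq:defX}
\ee
In slow roll, $\Ps=2\kappa H_*^2/\pi^2$ is the vacuum tensor power of the mode that leaves the Hubble radius at $\eta_*$. For numerical estimates we write $\Ps=r_*A_{\rm s}$, with $A_{\rm s}=2.1\times10^{-9}$ \cite{Planck}. The present physical wavenumber is
\be
k=\frac{n}{a_0},\qquad a_0=\frac{1}{H_0\sqrt{|\OK|}},\qquad H_0^{-1}=2998\,h^{-1}\,\mathrm{Mpc}.
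\label{eq:k}
\ee
This relation is geometric. It makes no reference to reheating or to the number of $e$-folds.

\section{Scalar perturbations}
\label{sec:scalar}

\subsection{A regular perturbation variable}

The Mukhanov--Sasaki variable is singular where $\HH=0$. The variable $u$ used in Ref.~\cite{LLC} is singular where $\varphi'=0$, which happens whenever the field climbs its potential and turns around. We first check, on the background with $E=0$, that neither point affects short waves. For this we use the field perturbation in longitudinal gauge, as in studies of instantons \cite{GLT}.

Let $\Phi$ be the Bardeen potential, and put $q=\sqrt{\kappa/2}\,\varphi'$, $Y=\sqrt{\kappa/2}\,a\,\delta\varphi$ and $\lambda=n^2-4$. The momentum and energy constraints \cite{MFB} take the form
\be
(a\Phi)'=qY,\qquad(\lambda-q^2)\,a\Phi=q'Y-qY'.
\label{eq:constraints}
\ee
Differentiating the second and using the first gives
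\be
Y''+\left(\lambda-q^2-\frac{q''}{q}\right)Y=2q'a\Phi,\qquad \frac{q''}{q}=4\HH^2-2\HH'-a^2V_{,\varphi\varphi},
\ee
where the expression for $q''/q$ follows from differentiating Eq.~(\ref{eq:KG}). We eliminate $\Phi$ and define $v=a\,\delta\varphi/\sqrt Q$, with $Q=1-q^2/\lambda$. The result is
\be
v''+(n^2-U)\,v=0,
\label{eq:mode}
\ee
with
\be
U=4+q^2+4\HH^2-2\HH'-a^2V_{,\varphi\varphi}+\frac{2q'^2}{\lambda-q^2}+Q^{1/2}\big(Q^{-1/2}\big)''.
\ee
Neither $\HH$ nor $\varphi'$ appears as a divisor. For $V\ge0$ the Friedmann equation gives $q^2\le3(1+\HH^2)$, so that $Q>0$ whenever $n^2>7+3\HH^2$.

On a fixed interval around the bounce, $U$ stays bounded as $n\to\infty$, and $v$ tends to the canonically normalized field $a\,\delta\varphi$. Equation (\ref{eq:constraints}) also shows that $a\Phi$ is smaller than $Y$ by one power of $n$. When $E\neq0$ the terms of order $n^0$ in the mode equation are modified, but geometrical optics is insensitive to them.

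\subsection{Time evolution through the bounce}

We write
\be
v=\frac{\alpha e^{-in\eta}+\beta e^{in\eta}}{\sqrt{2n}},\qquad v'=-in\,\frac{\alpha e^{-in\eta}-\beta e^{in\eta}}{\sqrt{2n}}.
\ee
Equation (\ref{eq:mode}) becomes
\be
\alpha'=\frac{iU}{2n}\left(\alpha+\beta e^{2in\eta}\right),\qquad\beta'=-\alpha'e^{-2in\eta},
\ee
so that $|\alpha'|+|\beta'|\le|U|(|\alpha|+|\beta|)/n$. If $\alpha=1$ and $\beta=0$ at a time $\eta_1$, Gronwall's inequality gives, at any later time $\eta_2$,
\be
|\alpha-1|+|\beta|\le\exp\left(\frac1n\int_{\eta_1}^{\eta_2}|U|\,\dd\eta\right)-1 .
\label{eq:gronwall}
\ee
A positive-frequency wave therefore crosses any smooth bounce with an error $\mathcal O(1/n)$. Hence the adiabatic vacua before, at and after the bounce agree at leading order.

\subsection{Primordial scalar spectrum for a general state}
\label{sub:spectrum}

For each real harmonic we write $\hat v=f_n\hat c+f_n^*\hat c^\dagger$, where $f_n$ is the adiabatic positive-frequency solution and $[\hat c,\hat c^\dagger]=1$. The state enters the spectrum only through
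\be
N_n=\langle\hat c^\dagger\hat c\rangle,\qquad C_n=\langle\hat c\hat c\rangle,\qquad|C_n|^2\le N_n(N_n+1).
\ee
By linearity, the curvature perturbation at the end of inflation is
\be
\hat\zeta=|Z_n|\,\hat x,\qquad\hat x=e^{i\gamma_n}\hat c+e^{-i\gamma_n}\hat c^\dagger,
\ee
where $Z_n=|Z_n|e^{i\gamma_n}$ depends only on the background. Since $\langle\hat x^2\rangle=1$ in the vacuum, the ratio of the spectrum to the vacuum spectrum on the same background is
\be
R_n=\langle\hat x^2\rangle=1+2N_n+2\,\mathrm{Re}\left(C_ne^{2i\gamma_n}\right).
\label{eq:R}
\ee
No slow-roll approximation has been made so far.

To evaluate the phase, suppose that the field rolls slowly far from the bounce on both sides, and that $n\ll|\HH(\eta_\pm)|$. The horizon flow parameters $\epsilon_i^\pm$ may differ on the two sides. With $x_\pm=|\eta-\eta_\pm|$ and $\varrho_\pm=\frac32+\epsilon_1^\pm+\frac12\epsilon_2^\pm$, the usual first-order positive-frequency solutions are
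\be
f^-=\frac{\sqrt{\pi x_-}}{2}H^{(2)}_{\varrho_-}(nx_-),\qquad f^+=\frac{\sqrt{\pi x_+}}{2}H^{(1)}_{\varrho_+}(nx_+).
\ee
Choose $\eta_1<0<\eta_2$ in the slow-roll regions, with $1\ll|\HH|\ll n$. There spatial curvature is negligible, $v$ agrees with the Mukhanov--Sasaki variable at leading order, and
\be
f^\pm\simeq\frac{1}{\sqrt{2n}}\exp\left[\pm i\left(nx_\pm-\frac{\pi\varrho_\pm}{2}-\frac\pi4\right)\right].
\ee
By Eq.~(\ref{eq:gronwall}), and because $x_-+x_+=\Delta\eta$, the solution $f^-$ evolves into $e^{-i\Theta}f^+$, where $\Theta=n\Delta\eta-\frac\pi2(\varrho_-+\varrho_++1)$. At late times $f^+$ has phase $-\pi/2$. With $f_n=f^-$ we thus have $\gamma_n=-\Theta-\pi/2$, and
\be
R_n=1+2N_n-2|C_n|\cos\left[2n\Delta\eta-\pi(\varrho_-+\varrho_+-3)-\arg C_n\right].
\label{eq:osc}
\ee
The oscillatory factor of Ref.~\cite{LLC} is the special case $\varrho_-=\varrho_+$, $N_n=\varsigma^2-1$ and $|C_n|=\varsigma\sqrt{\varsigma^2-1}$, with constant $\varsigma\ge1$ and constant $\arg C_n$. As there, $2\Delta\eta$ is the frequency of the oscillations only if the incoming phase varies slowly with $n$.

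\subsection{The least excitation compatible with a spectrum}
\label{sub:least}

We return to the general formula (\ref{eq:R}) and use a standard property of field quadratures. The operator $\hat y=-i(e^{i\gamma_n}\hat c-e^{-i\gamma_n}\hat c^\dagger)$ satisfies $[\hat x,\hat y]=2i$ and $\hat x^2+\hat y^2=4\hat c^\dagger\hat c+2$. The uncertainty relation gives $\langle\hat y^2\rangle\ge1/R_n$ in any state. Therefore
\be
N_n\ge D(R_n),\qquad D(R)\equiv\frac{(R-1)^2}{4R}=\sinh^2\left(\tfrac12\ln R\right).
\label{eq:D}
\ee
For every $R_n>0$, equality holds in the centred pure Gaussian state with $\langle\hat x^2\rangle=R_n$ and $\langle\hat y^2\rangle=1/R_n$. Suppressing the power by a given factor thus requires as many quanta as enhancing it by that factor.

\section{Tensor perturbations and total energy}
\label{sec:tensor}

\subsection{Primordial tensor spectrum}

We expand $h_{ij}=(2\sqrt\kappa/a)\sum v\,Q_{ij}$ in orthonormal transverse traceless harmonics $Q_{ij}$. Each coefficient $v$ is canonically normalized and obeys Eq.~(\ref{eq:mode}) with $U=1+a''/a$, which is regular at the bounce. Equations (\ref{eq:gronwall})--(\ref{eq:D}) therefore apply to tensor modes as well, with $\varrho_\pm=\frac32+\epsilon_1^\pm$. We distinguish the two sectors by superscripts S and T. The tensor-to-scalar ratio is its vacuum value multiplied by $R_n^{\Te}/R_n^{\Sc}$.

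\subsection{Energy of the perturbations}
\label{sub:energy}

At leading order in $1/n$, the averaged energy density of the waves is \cite{Isaacson}
\be
\rho_{\rm w}=\frac{\langle\delta\varphi'^2+|\nabla\delta\varphi|^2\rangle}{2a^2}+\frac{\langle h_{ij}'h'^{\,ij}+\nabla_lh_{ij}\nabla^lh^{ij}\rangle}{8\kappa a^2}
=\frac{1}{2\pi^2a^4}\sum\frac{\langle v'^2+n^2v^2\rangle}{2}.
\ee
The sum runs over all harmonics. Terms containing $\Phi$ are subleading by Eq.~(\ref{eq:constraints}). Each harmonic contributes $n(N_n+\frac12)$ to the sum, because the terms in $C_n$ cancel between $v'^2$ and $n^2v^2$. Subtracting the vacuum part, we obtain the last term of Eq.~(\ref{eq:F}), with
\be
E=\sum_n\left[n^3N_n^{\Sc}+2n(n^2-4)N_n^{\Te}\right].
\label{eq:E}
\ee
This quantity is conserved through the bounce by Eq.~(\ref{eq:gronwall}).

The largest neglected term is of the form $\HH\langle vv'\rangle$. Near the bounce its relative size is at most of order $n^{-1}(1+1/N_n)^{1/2}$. For weakly excited states, the short-wavelength condition should therefore be read as $n\sqrt{N_n}\gg1$ for the modes that carry the energy. A one per cent oscillation at $n\sim10^4$ satisfies it.

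\section{The time scale $\Delta\eta$ and the attainable spectra}
\label{sec:time}

The inequalities for the background derived in this section are exact consequences of Eqs.~(\ref{eq:KG}) and (\ref{eq:F}).

\subsection{Computing $\Delta\eta$}

Let $V_0$ be any constant such that $V(\varphi(\eta))\le V_0\le\rhob$ along the solution. By Eq.~(\ref{eq:mono}),
\be
\frac{\dd}{\dd\ln a}\left[a^6(\rho_\varphi-V_0)\right]=6a^6(V-V_0)\le0,
\ee
so that $\rho_\varphi\le V_0+(\rhob-V_0)(\ab/a)^6$ on both sides of the bounce. We introduce $s=a^2/\ab^2$ and
\be
f_V=\frac{\kappa\ab^2V_0}{3},\qquad\fk=\frac{\kappa\ab^2(\rhob-V_0)}{3},\qquad\fw=\frac{\kappa E}{6\pi^2\ab^2}.
\ee
At the bounce, Eq.~(\ref{eq:F}) states that $f_V+\fk+\fw=1$. At other times it gives
\be
\HH^2\le G(s)\equiv f_Vs+\frac{\fw}{s}+\frac{\fk}{s^2}-1=\frac{(s-1)\,p(s)}{s^2},
\label{eq:G}
\ee
where $p(s)=f_Vs^2-(1-f_V)s-\fk$.

If $p(1)$ were negative, $\HH^2$ would be negative just after the bounce. If $p(1)$ vanished, we would have $|s'|=2s|\HH|\le\mathrm{const}\times(s-1)$ near $\eta=0$. Gronwall's inequality would then force $s\equiv1$ there, and the universe would not expand. Hence $p(1)>0$, that is,
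\be
f_V>\frac{1+\fk}{2}\ge\frac12 .
\label{eq:half}
\ee
The roots of $p$ are
\be
s_{1,2}=\frac{1-f_V\pm\sqrt{(1-f_V)^2+4f_V\fk}}{2f_V},
\ee
and they satisfy $s_2\le0\le s_1<1$.

Since $|\dd\eta|=|\dd s|/(2s|\HH|)$, the conformal time between the bounce and a given value of $s$ is at least $\int_1^s\dd\tilde s/(2\tilde s\sqrt{G(\tilde s)})$. Extending the integrals for both branches to infinity gives
\be
T=\int_1^\infty\frac{\dd s}{\sqrt{(s-1)p(s)}}=\frac{2\,\mathbf K(m)}{\sqrt{f_V(1-s_2)}},\qquad m=\frac{s_1-s_2}{1-s_2}.
\label{eq:T}
\ee
Here $\mathbf K(m)=\int_0^{\pi/2}(1-m\sin^2\psi)^{-1/2}\dd\psi$, and we substituted $s=s_2+(1-s_2)/\sin^2\psi$. The added tails are bounded using $p(s)\ge s(s-1)/2$ for $s\ge1$. We conclude that
\be
\Delta\eta\ge T-\tau,\qquad\tau=\sqrt2\sum_\pm\operatorname{artanh}\frac{\ab}{a(\eta_\pm)}.
\label{eq:lower}
\ee
For sixty $e$-folds on each side, $\tau\sim e^{-60}$.

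Equation (\ref{eq:G}) is an equality for as long as $V=V_0$. If the potential is flat over the range crossed by the field until $|\HH|$ is large, the remaining slow-roll phases last only a conformal time of order $1/|\HH|$. In that limit $\Delta\eta=T$. Equation (\ref{eq:T}) then gives the frequency in closed form, for arbitrary kinetic and wave energies.

The model of Ref.~\cite{LLC} has $V=V_0(1-\varphi^2/\mu^2)^2$, with $\varphi=0$ at the bounce and $E=0$. In terms of their parameter $\Upsilon=\kappa\ab^2V_0$ we have $f_V=\Upsilon/3$, and Eq.~(\ref{eq:half}) is their condition $\Upsilon>2$. The duration $T$ is a lower bound for all $\mu$, and is the limit of $\Delta\eta$ as $\mu\to\infty$. It decreases with $\Upsilon$, because $G$ increases with it, and it equals $\pi$ at $\Upsilon=3$. As $\Upsilon\to2$ we have $s_2\to-\frac12$ and $1-m\simeq\frac23(\Upsilon-2)$, so that
\be
T\simeq\ln\frac{24}{\Upsilon-2}.
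\ee
The value $\Delta\eta=2\pi$ therefore requires $\Upsilon\gtrsim2+24e^{-2\pi}\simeq2.045$. This agrees with the band located numerically in Ref.~\cite{LLC} within $2.04\le\Upsilon\le2.08$.

\subsection{Relating amplitude and frequency}

The choice $V_0=\rhob$ is admissible for every potential. It gives $\fk=0$ and $f_V+\fw=1$. The radius of the bounce cancels from the product
\be
X_{\rm b}\equiv4f_V\fw=\frac{2\kappa^2\rhob E}{9\pi^2}.
\ee
Equation (\ref{eq:half}) implies $X_{\rm b}=4f_V(1-f_V)<1$. Since $\rho_\varphi(\eta_*)\le\rhob$, the quantity defined in Eq.~(\ref{eq:defX}) obeys
\be
X\le X_{\rm b}<1 .
\label{eq:X}
\ee

To express $T$ through $X_{\rm b}$, we set $\sqrt G=\tan\theta$. Then $f_Vs+\fw/s=\sec^2\theta$ and $f_Vs-\fw/s=(\sec^4\theta-X_{\rm b})^{1/2}$. Differentiating the first relation, we find
\be
T=\int_1^\infty\frac{\dd s}{s\sqrt G}=2\int_0^{\pi/2}\frac{\dd\theta}{\sqrt{1-X_{\rm b}\cos^4\theta}}
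=\pi\sum_{l\ge0}\frac{(\frac12)_l}{l!}\frac{(\frac12)_{2l}}{(2l)!}X_{\rm b}^l .
\ee
The identities $(\frac12)_{2l}=4^l(\frac14)_l(\frac34)_l$ and $(2l)!=4^l(\frac12)_l\,l!$ show that the series is hypergeometric. Its coefficients are positive, so Eqs.~(\ref{eq:lower}) and (\ref{eq:X}) give
\be
\Delta\eta+\tau\ \ge\ \pi\,{}_2F_1\!\left(\tfrac14,\tfrac34;1;X\right)\ \ge\ \pi+\frac{\pi}{16}\Ps E .
\label{eq:ampfreq}
\ee
The quanta that produce the oscillations thus impose a minimum on their frequency. This is a quantitative form of the time delay of Refs.~\cite{GaoWald,Leblond}. The middle expression diverges logarithmically as $X\to1$, where the universe lingers near an Einstein static solution. From now on we drop $\tau$.

\subsection{The attainable spectra}

Combining Eqs.~(\ref{eq:D}), (\ref{eq:E}) and (\ref{eq:X}), we obtain
\be
\sum_n\left[n^3D(R_n^{\Sc})+2n(n^2-4)D(R_n^{\Te})\right]\ \le\ \frac{3X}{\Ps}\ <\ \frac{3}{\Ps}.
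\label{eq:main}
\ee
Together with Eq.~(\ref{eq:ampfreq}), this establishes Eqs.~(\ref{eq:intro1}) and (\ref{eq:intro2}). Equation (\ref{eq:main}) involves no assumption about the incoming phases or the length of the contraction.

We now show the converse. Take any $\Ps>0$ and any short-wavelength modulations $R_n^{\Sc},R_n^{\Te}>0$ for which the sum in Eq.~(\ref{eq:main}) is less than $3/\Ps$. Define $E$ to be that sum, and choose
\be
V_0=\frac{3\pi^2\Ps}{2\kappa^2},\qquad\ab^2=\frac{3\left(1+\sqrt{1-X}\right)}{2\kappa V_0}.
\ee
Place the field at rest at the top of a slow-roll hilltop of height $V_0$. Then $f_V=(1+\sqrt{1-X})/2$ and $\fw=X/(4f_V)=1-f_V$. This is a bouncing solution of Eqs.~(\ref{eq:KG}) and (\ref{eq:F}), and it saturates the first inequality in Eq.~(\ref{eq:ampfreq}).

To make inflation end, give the field a small velocity at the bounce and adjust $\ab$ to satisfy Eq.~(\ref{eq:F}). This is possible because $X<1$ is an open condition. By continuous dependence on initial data, the new solution stays close to the old one for as many $e$-folds as we wish. The density at Hubble exit and $\Delta\eta$ therefore change by arbitrarily small amounts.

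This background fixes the phases $\gamma_n$. We put each harmonic in the Gaussian state of Sec.~\ref{sub:least}, with the prescribed $R_n$ and that phase. Then $N_n=D(R_n)$ whatever the phase, so the state has exactly the energy $E$ that we assumed. The construction is self-consistent and produces the prescribed modulations.

It follows that neither the function $D$, nor the constant $3$, nor the hypergeometric function can be improved. Little is lost in realistic models. If the field rolls slowly from the bounce onwards, then $X_{\rm b}/X\simeq n_*^{2\epsilon_1}$, where $n_*=\HH(\eta_*)$. This is $1.04$ for $\epsilon_1=0.0025$ and $n_*=2000$. Note also that as $X\to1$ the waves supply half of the density at the bounce. A criterion of small backreaction imposed there would wrongly discard these solutions.

\section{Observable spectra and spatial curvature}
\label{sec:obs}

\subsection{A lower bound on the curvature}

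Using Eq.~(\ref{eq:k}) and replacing the sum by an integral, the left-hand side of Eq.~(\ref{eq:main}) becomes $J/\OK^2$, where
\be
J=\int\frac{\dd k}{k}\left(\frac{k}{H_0}\right)^4\left[D(R^{\Sc})+2D(R^{\Te})\right].
\ee
Hence
\be
|\OK|>\left(\frac{\Ps J}{3}\right)^{1/2}.
\label{eq:OK}
\ee
The integrand is non-negative, so the bound remains true if we keep only the scalar modes in an observed band.

Suppose that $R^{\Sc}=c\,[1+A\cos(\omega k+\vartheta)]$ for $k\le k_{\max}$, with $0<A<1$ and $\omega k_{\max}\gg1$. The slowly varying factor $c(k)$ allows for our ignorance of the vacuum normalization. The average of $D$ over a period is
\be
\overline D=\frac14\left(c+\frac{1}{c\sqrt{1-A^2}}-2\right)\ge\frac12\left[(1-A^2)^{-1/4}-1\right]\ge\frac{A^2}{8}.
\ee
Thus $J\ge A^2(k_{\max}/H_0)^4/32$ for any $c$, and
\be
|\OK|>A\,\frac{k_{\max}^2}{H_0^2}\sqrt{\frac{\Ps}{96}}
\simeq1.7\times10^{-3}\left(\frac{A}{0.01}\right)\left(\frac{k_{\max}}{0.2\,h\,\mathrm{Mpc}^{-1}}\right)^2\left(\frac{r_*}{0.01}\right)^{1/2}.
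\label{eq:OKnum}
\ee
Galaxy surveys are sensitive to oscillations at the per cent level \cite{Beutler,Chen}. Planck and baryon acoustic oscillation data give $\OK=0.0007\pm0.0019$ \cite{Planck}, so that $|\OK|\lesssim3\times10^{-3}$ for a closed universe. For high-scale inflation, a detectable oscillation inherited from the contraction therefore requires a curvature close to the present limit. Data violating Eq.~(\ref{eq:OK}) would show that the feature did not cross a curvature bounce.

Conversely, Eq.~(\ref{eq:OK}) limits the effect of the unknown initial state. Let $\langle\cdot\rangle_k$ denote the average over $k'<k$ with weight $k'^3\dd k'$. Then $\langle D(R^{\Sc})\rangle_k<(k_{\rm c}/k)^4$, where
\be
k_{\rm c}=H_0\left(\frac{12\,\OK^2}{\Ps}\right)^{1/4}\simeq0.013\,h\,\mathrm{Mpc}^{-1}\left(\frac{|\OK|}{0.002}\right)^{1/2}\left(\frac{r_*}{0.01}\right)^{-1/4}.
\ee
As a function of $(\ln R)^2$, $D$ is a power series with positive coefficients and is therefore convex. Jensen's inequality gives
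\be
\left\langle(\ln R^{\Sc})^2\right\rangle_k^{1/2}<2\operatorname{arsinh}\frac{k_{\rm c}^2}{k^2}.
\ee
The same holds for tensors with $k_{\rm c}^2$ replaced by $k_{\rm c}^2/\sqrt2$. For $k\gg k_{\rm c}$, both spectra and their ratio approach their vacuum values in this mean-square sense, whatever happened before the bounce.

\subsection{Using the frequency}

Assume now that the incoming phases vary slowly. Since $n$ is an integer, the frequency seen in Eq.~(\ref{eq:osc}) is $\omega=2a_0\delta\eta$, where $\delta\eta$ is the distance from $\Delta\eta$ to the nearest multiple $j\pi$. As noted in Ref.~\cite{LLC}, the oscillations can be resolved only if $\delta\eta\ll1$. Equation (\ref{eq:ampfreq}) shows that $j\ge1$.

The case $j=1$ contains the bounces close to de Sitter space. Here $\Delta\eta=\pi+\delta\eta$, and Eq.~(\ref{eq:ampfreq}) gives $\Ps E\le16\,\delta\eta/\pi$. With $E\ge J/\OK^2$ and $\delta\eta=\omega H_0|\OK|^{1/2}/2$, we obtain
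\be
|\OK|\ge\left(\frac{\pi\Ps J}{8\,\omega H_0}\right)^{2/5}.
\label{eq:j1}
\ee
For the reference values in Eq.~(\ref{eq:OKnum}) and $\omega=100\,h^{-1}$Mpc, this requires $|\OK|\gtrsim0.025$, well above the limit quoted above. Such a signal could only come from a bounce with $j\ge2$, which is far from de Sitter space.

\subsection{Scale-independent excitations}

For a constant $\varsigma>1$, the sum (\ref{eq:E}) diverges. If the excitation is cut off at $k_{\max}$, then
\be
X=(\varsigma^2-1)\left(\frac{k_{\max}}{k_{\rm c}}\right)^4 .
\ee
The CMB and matter spectra displayed in Ref.~\cite{LLC} have $\OK=-0.002$ and $\epsilon_1=0.0025$, hence $r_*=0.04$, with $\varsigma=1.01$, $1.1$ or $1.2$. Even for $\varsigma=1.01$, a bounce requires $k_{\max}\lesssim0.024\,h\,\mathrm{Mpc}^{-1}$. Continuing the oscillations to $0.1\,h\,\mathrm{Mpc}^{-1}$, which is inside the range of the galaxy data used there, gives $X\simeq300$. These examples solve the linear equations on a fixed background. Once their energy is included, no choice of potential or of $\ab$ yields a bounce with those values of $r_*$ and $\OK$.

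\section{Conclusions}

The oscillatory spectrum of Ref.~\cite{LLC} extends to asymmetric bounces and general states in the form (\ref{eq:osc}). Its amplitude and frequency are constrained by the Friedmann equation at the bounce. The attainable short-wavelength modulations are exactly those that satisfy Eq.~(\ref{eq:main}). The duration $\Delta\eta$ obeys the optimal bound (\ref{eq:ampfreq}), and for a locally flat potential it is the elliptic integral (\ref{eq:T}).

These results restore much of the predictivity that is lost when the initial state is left open. The state can affect the spectra at order unity over a broad band only below $k_{\rm c}$, and its root-mean-square effect falls at least as fast as $k^{-2}$ above that scale. They also turn a detection of pre-bounce oscillations into the bounds (\ref{eq:OK}) and (\ref{eq:j1}) on the spatial curvature, with no need to know the potential or the reheating history.

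The analysis has three limitations. It is a leading-order, mean-field calculation for a homogeneous and isotropic state, so it does not describe the lowest harmonics of a general bounce. It constrains the departure from the vacuum spectrum of a given background, and therefore does not restrict features generated after the bounce by structure in the potential. Finally, the bounds on $|\OK|$ are one-sided, and they weaken as the energy scale of inflation is lowered.

\appendix
\section{The time delay at arbitrary wavelength}
\label{app}

Near de Sitter space, the relation between $\Delta\eta$ and the occupation numbers can be derived without the short-wavelength approximation. For total density $\rho$ and pressure $P$, let $W=\HH^2-\HH'+1=\kappa a^2(\rho+P)/2$. Then $(\arctan\HH)'=1-W/(1+\HH^2)$. If $\HH$ runs from $-\infty$ to $\infty$, integration gives
\be
\Delta\eta=\pi+\int\frac{W}{1+\HH^2}\,\dd\eta .
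\label{eq:sumrule}
\ee

Take a constant potential and $\varphi'=0$, so that $a=H^{-1}\sec\eta$ at zeroth order. By Eq.~(\ref{eq:constraints}), $\delta\varphi$ then causes no first-order metric perturbation. Its normalized Bunch--Davies modes are
\be
g_n=\frac{H\,(n\cos\eta+i\sin\eta)\,e^{-in\eta}}{\sqrt{2n(n^2-1)}},\qquad g_n'=-iH\sqrt{\frac{n^2-1}{2n}}\,\cos\eta\;e^{-in\eta}.
\ee
The homogeneous part of $W$ is $\frac\kappa2\langle\delta\varphi'^2+\frac13|\nabla\delta\varphi|^2\rangle$. Relative to the vacuum, this is
\be
W=\frac{\kappa}{2\pi^2}\sum_nn^2\left\{N_n\left[|g_n'|^2+\frac{n^2-1}{3}|g_n|^2\right]+\mathrm{Re}\left(C_n\left[g_n'^2+\frac{n^2-1}{3}g_n^2\right]\right)\right\}.
\ee

At first order in the energy we may set $1+\HH^2=\sec^2\eta$ in Eq.~(\ref{eq:sumrule}) and integrate over $|\eta|<\pi/2$. The integrand multiplying $C_n$ is a combination of the functions $e^{2i(l-n)\eta}$ with integer $|l|\le2$. Its integral vanishes for every $n\ge3$. The terms in $N_n$ follow from $\int\cos^4\eta\,\dd\eta=3\pi/8$ and $\int\cos^2\eta\sin^2\eta\,\dd\eta=\pi/8$, which give
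\be
\int\cos^2\eta\left[|g_n'|^2+\frac{n^2-1}{3}|g_n|^2\right]\dd\eta=\frac{\pi H^2}{4}\left(n-\frac{2}{3n}\right).
\ee
With $\Ps=2\kappa H^2/\pi^2$, we find
\be
\Delta\eta-\pi=\frac{\pi}{16}\,\Ps\sum_{n\ge3}n^3\left(1-\frac{2}{3n^2}\right)N_n .
\ee
This reproduces the coefficient in Eq.~(\ref{eq:ampfreq}). In this case the phases of the state drop out exactly, and the relative correction to the short-wavelength result is $2/(3n^2)$, which is about $7\%$ even for the lowest harmonic.

\end{document}
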